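\documentclass[aps,prd,amsmath,amssymb,nofootinbib,onecolumn]{revtex4-2}
\usepackage{amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newcommand{\pd}{\partial}
\newcommand{\Lie}{\mathcal{L}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\sQ}{\mathsf{Q}}
\newcommand{\sR}{\mathsf{R}}
\newcommand{\sL}{\mathsf{L}}
\newcommand{\sZ}{\mathsf{Z}}
\newcommand{\sY}{\mathsf{Y}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sS}{\mathsf{S}}
\newcommand{\sN}{\mathsf{N}}
\newcommand{\sE}{\mathsf{E}}
\newcommand{\jD}{\langle D\rangle}

\begin{document}

\title{Reflection-free derefinement with moving non-orthogonal reference metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

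\begin{abstract}
Binary black holes (BBHs) were recently evolved in the covariant BSSN formulation with static, non-orthogonal reference metrics, and no reflections from the derefinement regions were visible. Here we extend the formulation to moving reference metrics and prove the absence of reflections in the weak field. We consider the fully discrete scheme, with centered differences of order $p$, Kreiss--Oliger dissipation and fourth-order Runge--Kutta integration, linearized about flat space on an arbitrary smooth, nonsingular, moving grid. Away from the exact wave fronts, the numerical solution converges pointwise at the design order, with a smooth leading error. The error constant depends on the initial data only through their support and $\ell^1$ norm, so the result holds even for a pulse that is one grid point wide. We also construct reference metrics that follow both punctures through merger. They need $O(\ln^3 q)$ grid points at mass ratio $q$, where a static origin-centered fisheye grid needs at least of order $q^3$. As $q\to\infty$, this count is optimal among nonsingular single-block grids, including its leading coefficient. All results are analytic.
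\end{abstract}

\maketitle

\section{Introduction}

The next generation of gravitational wave detectors will need numerical relativity waveforms that are about an order of magnitude more accurate than present ones~\cite{Purrer}. One obstacle in moving-puncture simulations is a sharp lapse pulse emitted at early times. The pulse is partly reflected at each mesh refinement boundary, leaving constraint violations and waveform noise behind it~\cite{Etienne2024,Baker}. Resolving it until it leaves the grid is expensive, particularly at high mass ratio~\cite{Black}.

Jadoo and Etienne~\cite{JE} removed the refinement boundaries by placing a fisheye map in the reference metric of the covariant BSSN equations~\cite{Brown,Ruchlin}. With flat, time-independent, non-orthogonal reference metrics, they obtained convergent BBH evolutions and saw no reflections in the inspiral waveforms. Two problems remain.

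The first is that a smooth grid does not by itself prevent reflection. Without dissipation, a wave that becomes unresolved on a coarsening grid is turned around, however slowly the spacing changes~\cite{Vichnevetsky,Biccari}. Standard convergence theory does not say whether dissipation repairs this, because its error constants involve high derivatives of the pulse. The second problem is cost. A static origin-centered fisheye grid carries its finest spacing across the whole orbit, and the medium resolution equal-mass run of Ref.~\cite{JE} already has $1392^3$ points. The spheroidal maps considered there save about $20\%$.

We address both problems. Theorem~\ref{thm:main} shows that, for the scheme of Ref.~\cite{JE} linearized about flat space, the error away from the exact wave fronts is smooth and of design order, uniformly in the sharpness of the pulse. It covers arbitrarily skewed grids, static or moving. Theorem~\ref{thm:cost} gives moving grids whose size grows only logarithmically with the mass ratio along each axis, together with a matching lower bound. We report no simulations.

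Section~\ref{sec:eq} introduces the equations and the moving reference metrics. Section~\ref{sec:num} specifies the scheme and discusses earlier analyses. Section~\ref{sec:results} states and proves the two theorems, and Sec.~\ref{sec:concl} describes their limitations. The stability estimate is proved in the Appendix.

\section{Basic equations}
\label{sec:eq}

We set $G=c=1$. Physical Cartesian coordinates are $x^i$, and computational coordinates are $\hat x^i$.

\subsection{Covariant BSSN equations with a moving reference metric}

We collect the evolved tensors of Ref.~\cite{JE} in
\begin{equation}
U=(a,\,K,\,\beta^i,\,B^i,\,w,\,\bar\Lambda^i,\,\varepsilon_{ij},\,\bar A_{ij})\ ,
\end{equation}
where $a=\alpha-1$, $w=W-1$ and $\varepsilon_{ij}=\bar\gamma_{ij}-\hat\gamma_{ij}$. We write the BSSN, $1+\log$ and Gamma-driver equations of that paper as $\pd_tU=\mathcal F[U;\hat\gamma]$. In $\mathcal F$, the term $\pd_t\bar\Lambda^i$ in the equation for $B^i$ has been replaced by its right-hand side.

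We call a family of diffeomorphisms $x(t,\hat x)$ of $\mathbb R^3$ \emph{admissible} if $\pd x/\pd\hat x$, its inverse and $\pd_tx$ are bounded, with all their derivatives, on bounded time intervals. The spherical fisheye maps of Ref.~\cite{JE} are admissible, as are the spheroidal ones whenever they are nonsingular. The reference metric and grid velocity are
\begin{equation}
\hat\gamma_{ij}=\delta_{mn}\frac{\pd x^m}{\pd\hat x^i}\frac{\pd x^n}{\pd\hat x^j}\ ,\qquad
V^i=\frac{\pd\hat x^i}{\pd x^m}\,\pd_tx^m\ ,
\end{equation}
and we evolve
\begin{equation}
\pd_tU=\mathcal F[U;\hat\gamma(t)]+\Lie_VU\ .
\label{eq:moving}
\end{equation}

\begin{proposition}
\label{prop:equiv}
For an admissible map, $U$ solves Eq.~\eqref{eq:moving} if and only if it is the pullback of a solution of the Cartesian system $\pd_tU_{\rm Cart}=\mathcal F[U_{\rm Cart};\delta]$.
\end{proposition}

\begin{proof}
Let $\Phi_t=x(t,\cdot)$ and $U=\Phi_t^*U_{\rm Cart}$. Then $\pd_tU=\Phi_t^*\pd_tU_{\rm Cart}+\Lie_VU$. Every term of $\mathcal F$ is tensorial, so $\Phi_t^*\mathcal F[U_{\rm Cart};\delta]=\mathcal F[U;\hat\gamma(t)]$.
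\end{proof}

This is the dual-frame idea of Ref.~\cite{Scheel}, applied to a reference metric. It holds for the nonlinear equations. Moving the grid changes neither the slicing nor the physical puncture trajectories, and the ADM shift of the computational coordinates is $\beta^i+V^i$.

\subsection{Weak-field equations}

Flat space is $U=0$. With $\pd_0=\pd_t-\Lie_V$ and indices moved by $\hat\gamma_{ij}$, the linearization of Eq.~\eqref{eq:moving} is
\begin{equation}
\begin{aligned}
\pd_0a&=-2K\ ,&
\pd_0K&=-\hat D^2a\ ,\\
\pd_0\beta^i&=B^i\ ,&
\pd_0B^i&=\tfrac34\hat D^2\beta^i+\tfrac14\hat D^i\hat D_j\beta^j-\hat D^iK-\eta B^i\ ,\\
\pd_0w&=\tfrac13(K-\hat D_j\beta^j)\ ,&
\pd_0\bar\Lambda^i&=\hat D^2\beta^i+\tfrac13\hat D^i\hat D_j\beta^j-\tfrac43\hat D^iK\ ,\\
\pd_0\varepsilon_{ij}&=\bigl[2\hat D_{(i}\beta_{j)}-2\bar A_{ij}\bigr]^{\rm TF}\ ,\quad&
\pd_0\bar A_{ij}&=\bigl[-\tfrac12\hat D^2\varepsilon_{ij}+\hat D_{(i}\bar\Lambda_{j)}+\hat D_i\hat D_j(w-a)\bigr]^{\rm TF}\ .
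\end{aligned}
\label{eq:lin}
\end{equation}
We abbreviate this system as $\sL U=0$, with $\sL=\pd_t-\sP$.

Each line of Eq.~\eqref{eq:lin} involves only its own fields and those of earlier lines. To use this structure, we assign the weights
\begin{equation}
(\mu_a,\mu_K,\mu_\beta,\mu_B,\mu_w,\mu_\Lambda,\mu_\varepsilon,\mu_A)=(7,6,5,4,2,2,1,0)\ .
\label{eq:weights}
\end{equation}
The norm $\|U\|_m$ measures each field $F$ in the Sobolev space $H^{m+\mu_F}$. A term that takes $d$ derivatives of a field $F'$ and contributes to the field $F$ then has \emph{order} $d+\mu_F-\mu_{F'}$. All orders below are meant in this sense.

The operator $\sP$ has order one, and every coupling between different lines has order at most zero. In Cartesian coordinates, the symbol $P_1(k)$ of the order-one part is therefore block diagonal. Its square on the four lines is
\begin{equation}
-2|k|^2\ ,\qquad -\tfrac34|k|^2-\tfrac14kk^{T}\ ,\qquad 0\ ,\qquad -|k|^2\Pi\ ,
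\end{equation}
where $\Pi$ is the trace-free projector. Hence
\begin{equation}
\prod_{c\in\Sigma}\bigl(P_1^2+c^2|k|^2\bigr)=0\ ,\qquad \Sigma=\bigl\{0,\ \sqrt3/2,\ 1,\ \sqrt2\bigr\}\ .
\label{eq:speeds}
\end{equation}

\subsection{Puncture-tracking reference metrics}

Let $c_1(t)$ and $c_2(t)$ be smooth puncture trajectories, and set $r_b=|x-c_b|$ and $n_b=(x-c_b)/r_b$. Choose core radii $\rho_1\le\rho_2$, proportional to the two masses, and a radius $R\ge\rho_2$ at which the spacing levels off. We define
\begin{equation}
\hat x=x+\sum_{b=1}^2f_b(r_b)\,n_b\ ,\qquad
f_b(r)=R\left[\operatorname{arcsinh}\frac r{\rho_b}-\operatorname{arcsinh}\frac rR\right]\ .
\label{eq:track}
\end{equation}
As with the inverse fisheye maps of Ref.~\cite{JE}, the computational coordinates are given explicitly in terms of the physical ones.

\section{Numerical scheme}
\label{sec:num}

We work on the lattice $\hat x\in h\mathbb Z^3$, without an outer boundary. Let $D_i$ be the forward difference. For even $p\ge2$, let $D^0_i$ and $D_{ii}$ be the standard centered $(p+1)$-point approximations to $\pd_i$ and $\pd_i^2$, and let $D_{ij}=D^0_iD^0_j$ for $i\ne j$. We expand all covariant and Lie derivatives and apply these operators to the evolved fields. Derivatives of $\hat\gamma_{ij}$ and $V^i$ are evaluated exactly. To the equation for each field $F$ we add Kreiss--Oliger dissipation,
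\begin{equation}
\sQ F=-h^{p+1}\sum_i\sigma_{F,i}\,(D_i^*D_i)^{\nu}F\ ,\qquad \nu=p/2+1\ .
\end{equation}
The strengths $\sigma_{F,i}(t,\hat x)$ have a positive lower bound and are bounded with all their derivatives. They may differ between fields, as they do in Ref.~\cite{JE}.

We call the resulting linear spatial operator $\sP_h$. The classical fourth-order Runge--Kutta (RK4) method with step $\tau=\lambda h$ gives
\begin{equation}
U^{n+1}=\sR_nU^n\ ,\qquad t_n=n\tau\ .
\label{eq:scheme}
\end{equation}

For $V^i=0$, this is the linearization of the scheme of Ref.~\cite{JE}, apart from two details. We omit the transient slow-start lapse term. We also do not reset $\det\bar\gamma_{ij}$ at each stage, although on a static grid this can be included. For trace-free $\varepsilon_{ij}$, the reset amounts to replacing $\sQ$ on that field by $\Pi\sQ\Pi+(1-\Pi)\sQ(1-\Pi)$. The change has order zero and is $O(h^{p+1})$ on smooth fields, so it affects none of the arguments below. Upwinding of the $\beta^i$ advection terms does not enter at linear order.

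\subsection{Comparison to previous analyses}

Earlier stability analyses of BSSN-type schemes treat constant coefficients~\cite{Calabrese,Witek,Cao}. For the puncture gauge, the proofs in Refs.~\cite{Witek,Cao} use modified second-derivative stencils. We keep the standard stencils and allow variable coefficients, at the price of the unequal weights~\eqref{eq:weights}. This fixed loss of derivatives does not affect Theorem~\ref{thm:main}.

The closest precedents for that theorem are the studies of Apelkrans~\cite{Apelkrans} and Majda and Osher~\cite{MajdaOsher} on the accuracy of dissipative schemes away from discontinuities. They concern first-order equations, chiefly in one space dimension. Sharp bounds on numerical Green's functions are also known for constant coefficients (see Ref.~\cite{Coulombel} and references therein). Our proof borrows the scaling and rotation fields of Klainerman and Sideris~\cite{KS}, the duality argument of Mock and Lax~\cite{MockLax} and the error expansion of Strang~\cite{Strang}. The additional step is to show that dissipation makes up for the failure of a stretched lattice to respect these symmetries.

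Zilh\~ao and Noble~\cite{ZN} introduced moving double fisheye grids for gas dynamics on prescribed binary spacetimes. Sums of radial displacements are used in electronic structure calculations~\cite{Gygi}, and sinh stretching is standard~\cite{Ruchlin}. Our contribution on this side is the set of guarantees in Theorem~\ref{thm:cost}.

\section{Results}
\label{sec:results}

\subsection{Convergence behind an arbitrarily sharp pulse}

Let $\cK\subset\mathbb R^3$ be a compact set containing the initial pulse. The region away from its wave fronts is the open set
\begin{equation}
\cU=\{(t,x):\ t>0,\ \ |x-y|\ne ct\ \text{ for all } y\in\cK,\ c\in\Sigma\}\ .
\end{equation}
If $\cK$ is the ball $|x|\le r_0$, then $\cU$ contains the wake $r_0<|x|<\sqrt3\,t/2-r_0$ and the gaps between the outgoing shells. A pulse reflected from a distant fisheye transition would have to cross $\cU$.

For a grid function $f$, let $\|f\|_{\ell^1}=h^3\sum|f|$. We identify $f$ with the sum of point masses $h^3\sum_{\hat y}f(\hat y)\,\delta_{\hat y}$.

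\begin{theorem}
\label{thm:main}
Fix an admissible map, an even $p\ge2$, the dissipation strengths, $\eta$ and a time $T$. There is $\lambda_0>0$ with the following property. Let $f$ be any grid function whose initial physical support lies in $\cK$. Let $U^n$ and $u$ be the solutions of Eqs.~\eqref{eq:scheme} and \eqref{eq:lin} with data $f$. Then there are functions $u_1$ and $u_2$, determined by the point masses alone, such that
\begin{equation}
\bigl|D^\kappa\bigl(U^n-u-h^pu_1-\tau^4u_2\bigr)\bigr|\le C\bigl(h^{p+1/2}+\tau^{9/2}\bigr)\|f\|_{\ell^1}
\label{eq:main}
\end{equation}
and $|\pd^\kappa u|+|\pd^\kappa u_1|+|\pd^\kappa u_2|\le C\|f\|_{\ell^1}$. These bounds hold on every compact subset of $\cU\cap\{t\le T\}$, for every multi-index $\kappa$, for all sufficiently small $h$ and all $0<\tau\le\lambda_0h$. Neither $C$ nor the threshold for $h$ depends on $f$ or $\tau$, and $C$ is independent of $h$.
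\end{theorem}

In particular, the error in $\cU$ is $O(h^p+\tau^4)$, and its leading part is smooth. Convergence tests and Richardson extrapolation are therefore valid in the wake even when the pulse itself is never resolved. If $f$ samples a continuum pulse, the quadrature error of that sampling is a separate error in the initial data. It plays no role in the following case, which models the lapse pulse of Ref.~\cite{Etienne2024}.

\begin{corollary}
Suppose that only the lapse is perturbed initially, by an arbitrary grid function $f$ supported in $\cK$. Compute the linearized Hamiltonian constraint, momentum constraint and Weyl tensor with differences of order $p$. On compact subsets of $\cU\cap\{t\le T\}$, all three are bounded by $C(h^p+\tau^4)\|f\|_{\ell^1}$.
\end{corollary}

\begin{proof}
For smooth lapse data, solve the first two lines of Eq.~\eqref{eq:lin} in Cartesian coordinates. Define $\zeta^0$ and $\zeta_i$ by $\pd_t\zeta^0=a$ and $\pd_t\zeta_i=\beta_i+\pd_i\zeta^0$, with zero data. The pure gauge perturbation $\delta\gamma_{ij}=2\pd_{(i}\zeta_{j)}$, $K_{ij}=-\pd_i\pd_j\zeta^0$ solves the remaining equations, so by uniqueness it is the solution. Its constraints and Weyl tensor vanish. By continuity, the same is true for point-mass data. Now apply Eq.~\eqref{eq:main}.
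\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

By superposition, it suffices to treat $f=\delta^h_{\hat y}e$, with bounds uniform in $y=x(0,\hat y)\in\cK$. Here $\delta^h_{\hat y}$ is $h^{-3}$ times the Kronecker delta and $e$ is a unit vector. We write $G^n$ and $g$ for the numerical and exact solutions. We first show that $G$ is uniformly smooth in $\cU$, and then convert a weak error estimate into a pointwise one.

\subsubsection{Difference operators and stability}

Discrete Sobolev norms are defined using $\jD=(1+\sum_iD_i^*D_i)^{1/2}$, with the weights~\eqref{eq:weights}. Since $\delta^h_{\hat y}$ is uniformly bounded in $H^{-2}$, we have $\|f\|_{-9}\le C$.

A scalar difference operator of order $k\ge0$ is a finite sum of terms of the form (coefficient)$\times$(lattice translation)$\times D^\kappa$, with $|\kappa|\le k$. The coefficients are smooth in $(t,\hat x,h,\lambda)$, up to $h=0$ and $\lambda=0$, and their derivatives grow at most polynomially in $\hat x$. An operator of order $k<0$ is $h^{-k}$ times one of order zero. We write $\cD^k$ for the matrix operators whose $(F,F')$ entry has order $k+\mu_{F'}-\mu_F$. We use three facts.
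\begin{enumerate}
\item[(D1)] $\cD^k\cD^l\subset\cD^{k+l}$ and $h\cD^k\subset\cD^{k-1}$. The commutator of $\cD^k$ with a scalar operator of order $l$ lies in $\cD^{k+l-1}$.
\item[(D2)] Operators in $\cD^k$ are uniformly bounded from $\|\cdot\|_{m+k}$ to $\|\cdot\|_m$ for all real $m$. Unbounded coefficients cost a power of $\langle\hat x\rangle=(1+|\hat x|^2)^{1/2}$.
\item[(D3)] If $\sA\in\cD^k$ and its continuum limit has order less than $k$, then $\sA\in\cD^{k-1}+h\cD^{k+1}$.
\end{enumerate}
Facts (D1) and (D2) follow from the discrete Leibniz rule and the observation that $1+hD_i$ is a translation, with duality and interpolation for general $m$. For (D3), replace each translation by the identity and each coefficient by its value at $h=0$. This changes $\sA$ by an element of $h\cD^{k+1}$ and leaves the continuum limit, with $D$ in place of $\pd$.

Both $\sP_h$ and $\tilde\sP=(\sR_n-1)/\tau$ belong to $\cD^1$ and have continuum limit $\sP$. Let $\sT$ be the forward time shift and $D_t=(\sT-1)/\tau$. The scheme is then $\sL_hU=0$, where $\sL_h=D_t-\tilde\sP$.

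Dissipation controls the multiplier $\Theta=(1+h^{p+1}\jD^{p+2})^{1/2}$. The property we need is
\begin{equation}
h\jD^{1+\theta}=\bigl(h^{p+1}\jD^{p+2}\bigr)^\theta\le\Theta\ ,\qquad\theta=\frac1{p+1}\ .
\label{eq:gain}
\end{equation}
Thus, once $\Theta$ is controlled, a factor of $h$ is worth slightly more than one derivative.

\begin{lemma}
\label{lem:stab}
There is $\lambda_0>0$ such that, for $\lambda\le\lambda_0$ and every real $m$,
\begin{equation}
\max_{n\le N}\|U^n\|_m^2+\tau\sum_{n<N}\|\Theta U^n\|_m^2\le C_m\Bigl(\|U^0\|_m^2+\tau\sum_{n<N}\|(\sL_hU)^n\|_m^2\Bigr)
\label{eq:stab}
\end{equation}
whenever $t_N\le T+1$. The estimate also holds with any fixed power of $\langle\hat x\rangle$ multiplying $U$ and $\sL_hU$.
\end{lemma}

The proof is in the Appendix. Below, ``bounded in $L^2H^m$'' means that $\tau\sum_n\|\cdot\|_m^2$ is bounded uniformly in $h$, $\tau$ and $y$. Each argument uses finitely many time shifts, which the margin between $T$ and $T+1$ accommodates.

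\subsubsection{Discrete scaling and rotations}

In Cartesian coordinates, let $Z_1,Z_2,Z_3$ be the Lie derivatives along the rotations about $y$, and let
\begin{equation}
Z_0=t\pd_t+(x-y)^i\pd_i-\operatorname{diag}(\mu_F)\ .
\end{equation}
The rotations commute with $\sL$. If $\sP_k$ is the part of $\sP$ of order $k$, then $[\sL,Z_0]=\pd_t-\sum_kk\sP_k$. Therefore
\begin{equation}
[\sL,Z_b]=\delta_{b0}\Bigl(\sL+\sum_{k\le0}(1-k)\sP_k\Bigr)\ ,\qquad b=0,\dots,3\ .
\label{eq:contcomm}
\end{equation}

Pulled back to computational coordinates, as in Proposition~\ref{prop:equiv}, these operators become $Z_b=\delta_{b0}t\pd_t+z_b^i\pd_i+m_b$. The $z_b^i$ are scalar functions that vanish at $(0,\hat y)$, and the matrices $m_b$ act within each tensor. We discretize them as
\begin{equation}
\sZ_b=\delta_{b0}\,tD_t+\sY_b\ ,\qquad \sY_b=z_b^iD_i+m_b\ .
\end{equation}
For a word $I=(b_1,\dots,b_l)$, set $|I|=l$ and $G_I=\sZ_{b_1}\cdots\sZ_{b_l}G$.

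\begin{lemma}
\label{lem:comm}
For every word $I$, we have $\|G_I^0\|_{-9}\le C_I$ and
\begin{equation}
\sL_hG_I=\sum_{|J|<|I|}\sN_{IJ}G_J\ .
\label{eq:comm}
\end{equation}
Each $\sN_{IJ}$ is a finite sum of operators in $(\cD^0+h\cD^2)\sT^j$ with $j\ge0$.
\end{lemma}

\begin{proof}
For a spatial operator $\sA$, let $\dot\sA=[\sA(t+\tau)-\sA(t)]/\tau$, so that $[D_t,\sA]=\dot\sA\sT$. Direct computation gives
\begin{equation}
[\sL_h,\sZ_b]=\delta_{b0}\bigl(\sT D_t+t\dot{\tilde\sP}\sT\bigr)+\dot\sY_b\sT-[\tilde\sP,\sY_b]\ .
\end{equation}
Substitute $\sT D_t=\sT\sL_h+\tilde\sP(t+\tau)\sT$. In the terms ending in $\sT$, substitute $\sT=1+\tau\tilde\sP+\tau\sL_h$. By (D1), the result has the form
\begin{equation}
[\sL_h,\sZ_b]=(\delta_{b0}\sT+\sA_b)\sL_h+\sN_b\ ,\qquad\sA_b\in\cD^0\ ,\quad\sN_b\in\cD^1\ ,
\label{eq:onecomm}
\end{equation}
where $\sA_b$ has continuum limit zero. By Eq.~\eqref{eq:contcomm}, the limit of $\sN_b$ has order at most zero. Hence $\sN_b\in\cD^0+h\cD^2$ by (D3).

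Next, commutation with $\sZ_b$ preserves $\sum_j\cD^k\sT^j$ for every $k$. This follows from (D1) and the identities
\begin{equation}
[tD_t,\sA]=t\dot\sA\sT\ ,\qquad[tD_t,\sT^j]=-j\sT^j(\sT-1)\ ,\qquad[\sY_b,\sT^j]=\bigl(\sY_b(t)-\sY_b(t+j\tau)\bigr)\sT^j\ .
\end{equation}
Equation~\eqref{eq:comm} now follows from Eq.~\eqref{eq:onecomm} by induction on $|I|$.

For the initial values, we claim that $G_I^n\in\cD^0f$ for each fixed $n$. This holds for $G$ because $\sR_n\in\cD^0$. It is preserved by $m_b$, and by $tD_t$, which equals $n(\sT-1)$ at step $n$. Finally, for $\sA\in\cD^0$,
\begin{equation}
z_b^iD_i\sA f=z_b^i(t_n,\hat y)\,D_i\sA f+[z_b^i,D_i\sA]f\ .
\end{equation}
Both terms lie in $\cD^0f$, since $z_b^i(t_n,\hat y)=O(h)$. This proves the claim, and (D2) gives the bound.
\end{proof}

The terms $h\cD^2$ in Eq.~\eqref{eq:comm} measure how much the grid breaks the symmetries. Without dissipation they would cost a full derivative for each $\sZ_b$. With it, they cost only $1-\theta$.

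\begin{lemma}
\label{lem:global}
Let $m_I=-9-(1-\theta)|I|$. For every $I$, every integer $k\ge0$ and every $t_0>0$, $\Theta^kG_I$ is bounded in $L^2H^{m_I}$ on $t\ge t_0$.
\end{lemma}

\begin{proof}
We prove the bounds with every polynomial weight $\langle\hat x\rangle^j$ at once, which absorbs the growth of the coefficients. For $|J|<|I|$ we have $m_I+1-\theta\le m_J$. Thus (D2) and Eq.~\eqref{eq:gain} give, for $\sN\in\cD^0+h\cD^2$,
\begin{equation}
\|\Theta^k\sN G_J\|_{m_I}\le C\|\Theta^{k+1}G_J\|_{m_J}\ .
\label{eq:source}
\end{equation}
Here we used that $\|\Theta^k\cdot\|_m$ is equivalent to $\|\cdot\|_m+h^{k(p+1)/2}\|\cdot\|_{m+k\nu}$.

Take $k=0$ in Eq.~\eqref{eq:source}. Lemmas~\ref{lem:stab} and \ref{lem:comm} then show, by induction on $|I|$, that $\Theta G_I$ is bounded in $L^2H^{m_I}$ down to $t=0$.

For higher powers, let $\chi(t)$ be smooth, zero near $t=0$ and equal to one for $t\ge t_0$. Then $\chi G_I$ has zero data, and
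\begin{equation}
\sL_h(\chi G_I)=\chi\sL_hG_I+\dot\chi\,\sT G_I\ .
\end{equation}
Apply Lemma~\ref{lem:stab} at the indices $m_I$ and $m_I+k\nu$, and use Eq.~\eqref{eq:source}. This bounds $\Theta^{k+1}\chi G_I$ in terms of $\Theta^kG_I$ and the $\Theta^{k+1}G_J$ with $|J|<|I|$, all away from $t=0$. Induction on $|I|$, and for fixed $I$ on $k$, completes the proof.
\end{proof}

\subsubsection{Smoothness away from the fronts}

In $\cU$, control of one more $\sZ_b$ is worth a full derivative. The net gain of $\theta$ can be iterated.

\begin{lemma}
\label{lem:smooth}
Every difference $D^\kappa G^n$ is uniformly bounded on compact subsets of $\cU\cap\{t\le T\}$.
\end{lemma}

\begin{proof}
Put $\xi=x-y$ and $r=|\xi|$. In Cartesian coordinates, the spatial operator $Z_0-t\sL$ has principal symbol $tP_1+i\,\xi\cdot k$. The rotations have principal symbols $i\,\xi\times k$. Write $\equiv$ for equality modulo left multiples of these four symbols, with factors polynomial in $k$ and smooth on $\cU$.

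Since $(\xi\cdot k)^2=r^2|k|^2-|\xi\times k|^2$, we have $t^2P_1^2\equiv-(\xi\cdot k)^2\equiv-r^2|k|^2$. All of these matrices commute, so Eq.~\eqref{eq:speeds} gives
\begin{equation}
\prod_{c\in\Sigma}(c^2t^2-r^2)\,|k|^8\equiv0\ .
\end{equation}
The product does not vanish on $\cU$, so $|k|^8\equiv0$.

Moreover $r^2k=\xi(\xi\cdot k)-\xi\times(\xi\times k)$. Any quadratic form $\omega$ therefore satisfies $\omega(k)\equiv\omega(\xi)|k|^2/r^2$, and so $\omega(k)^4\equiv0$. Take for $\omega$ the symbol of $-\sum_i(\pd/\pd\hat x^i)^2$, multiply by $\chi\in C_c^\infty(\cU)$ and discretize. Since $\sZ_0-t\sL_h=t\tilde\sP+\sY_0$ is spatial, (D3) yields
\begin{equation}
\chi\jD^8=\sum_{b=0}^3\sA_b\bigl(\sZ_b-\delta_{b0}t\sL_h\bigr)+\sA'+h\sA''\ ,
\label{eq:elliptic}
\end{equation}
with new operators $\sA_b,\sA'\in\cD^7$ and $\sA''\in\cD^9$. For small $h$, their coefficients are supported in a fixed compact subset of $\cU$.

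Say that a family $H$ belongs to $\cO^m$ if $\Theta^k\chi H$ is bounded in $L^2H^m$ for every $k$ and every such $\chi$. Operators in $\cD^l\sT^j$ map $\cO^m$ to $\cO^{m-l}$. By Eq.~\eqref{eq:gain}, $h\cO^m\subset\cO^{m+1+\theta}$.

Suppose that $G_I\in\cO^{m_I+s}$ for all $I$, as Lemma~\ref{lem:global} shows for $s=0$. Fix $I$ and put $m=m_I+s$. Apply Eq.~\eqref{eq:elliptic} to $G_I$ and consider each term on the right.
\begin{itemize}
\item Since $\sZ_bG_I\in\cO^{m-1+\theta}$, we have $\sA_b\sZ_bG_I\in\cO^{m+\theta-8}$.
\item By Eq.~\eqref{eq:comm}, $\sL_hG_I\in\cO^m$. Hence $\sA_0t\sL_hG_I$ and $\sA'G_I$ lie in $\cO^{m-7}$.
\item Finally, $h\sA''G_I\in\cO^{m-9+1+\theta}=\cO^{m+\theta-8}$.
\end{itemize}
As $[\jD^8,\chi]\in\cD^7$, we conclude that $G_I\in\cO^{m+\theta}$. So $s$ can be replaced by $s+\theta$, and by iteration $G\in\cO^m$ for every $m$.

Because $D_tG=\tilde\sP G$, both $\chi G$ and $D_t(\chi G)$ are bounded in every $L^2H^m$. The discrete Sobolev inequalities in time and space give the pointwise bounds.
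\end{proof}

\subsubsection{The convergence rate}

Let $\sS(t,t')$ be the exact propagator. It is bounded in every norm $\|\cdot\|_m$, by the continuum form of the energy estimate in the Appendix. We may regard $\sR_n$ as acting on functions on $\mathbb R^3$. Taylor expansion then gives
\begin{equation}
\sR_n=\sS(t_{n+1},t_n)+\tau\bigl[h^p\sE_1(t_n)+\tau^4\sE_2(t_n)\bigr]+\tau\,O(\epsilon)\ ,\qquad\epsilon=h^{p+1}+\tau^5\ .
\label{eq:local}
\end{equation}
Here $\sE_1$ and $\sE_2$ are the leading spatial and temporal truncation operators. They are differential operators whose coefficients are bounded with all derivatives. The remainder is measured between Sobolev spaces of any index, with a fixed loss of derivatives.

Define
\begin{equation}
\sS_j(t,t')=\int_{t'}^t\sS(t,t'')\,\sE_j(t'')\,\sS(t'',t')\,dt''\ ,\qquad\tilde\sS=\sS+h^p\sS_1+\tau^4\sS_2\ ,
\end{equation}
and let $g_j=\sS_j(t,0)\delta_{\hat y}e$ and $\tilde g=g+h^pg_1+\tau^4g_2$.

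The functions $g$, $g_1$ and $g_2$ are smooth in $\cU$, uniformly in $y$. For $g$, repeat Lemmas~\ref{lem:comm}--\ref{lem:smooth} with $h=\tau=0$ and $\Theta=1$. For $g_j$, the data vanish and $\sL g_j=\sE_jg$. Equation~\eqref{eq:comm} then acquires additional sources, which are operators of a fixed order applied to $Z^Jg$ with $|J|\le|I|$. In Lemma~\ref{lem:global}, these lower the index $-9$ by a fixed amount. In Lemma~\ref{lem:smooth}, they are already known to be smooth in $\cU$.

Now fix $t_N\le T$ and a test function $\varphi$, and put $v^n=\tilde\sS(t_N,t_n)^*\varphi$. By Eq.~\eqref{eq:local},
\begin{equation}
\tilde\sS(t_N,t_{n+1})\,\sR_n=\tilde\sS(t_N,t_n)+\tau\,O(\epsilon)\ .
\end{equation}
Hence $\sR_n^*v^{n+1}-v^n$ is $O(\tau\epsilon)\|\varphi\|_{H^s}$ in any prescribed Sobolev norm, for a suitable $s$. The adjoint $\sR_n^*$ has the same stencil on the lattice as on $\mathbb R^3$. With the lattice inner product $\langle\cdot,\cdot\rangle_h$, we therefore have
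\begin{equation}
\langle G^N,\varphi\rangle_h-\langle G^0,v^0\rangle_h=\sum_{n<N}\langle G^n,\sR_n^*v^{n+1}-v^n\rangle_h\ .
\end{equation}
Lemma~\ref{lem:stab} gives $\|G^n\|_{-9}\le C$, and $\langle G^0,v^0\rangle_h=e\cdot v^0(\hat y)=\langle\tilde g(t_N),\varphi\rangle$. Thus
\begin{equation}
\bigl|\langle G^N,\varphi\rangle_h-\langle\tilde g(t_N),\varphi\rangle\bigr|\le C\epsilon\,\|\varphi\|_{H^s}
\label{eq:weak}
\end{equation}
for a fixed $s$.

Let $\chi\in C_c^\infty(\cU)$, and consider the grid function $d=\chi\,(G^N-\tilde g(t_N))$. Given a grid function $\psi$, let $\tilde\psi$ be its band-limited interpolant, whose Sobolev norms are equivalent to those of $\psi$. Take $\varphi=\chi\tilde\psi$ in Eq.~\eqref{eq:weak}. Since $\chi\tilde g$ is smooth, Poisson summation gives
\begin{equation}
\langle\chi\tilde g,\psi\rangle_h-\langle\chi\tilde g,\tilde\psi\rangle=O(h^{p+1})\|\psi\|_{L^2}\ .
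\end{equation}
It follows that $\|d\|_{H^{-s}}\le C\epsilon$.

By Lemma~\ref{lem:smooth} and the smoothness of $\tilde g$, $d$ is also bounded in every $H^m$. Interpolation gives $\|d\|_{H^m}\le C\epsilon^{1-\vartheta}$ for every $m$ and every $\vartheta>0$. Choosing $\vartheta\le\min\{1/(2p+2),1/10\}$ and applying the Sobolev inequality yields Eq.~\eqref{eq:main}, with $u_j=g_j$. This proves Theorem~\ref{thm:main}. \hfill$\square$

\subsection{Size of puncture-tracking grids}

We now turn to the cost of a single smooth grid. This part is purely geometric and does not use linearization. We require the local spacing to satisfy
\begin{equation}
h\left|\frac{\pd x}{\pd\hat x^i}\right|\le\frac1{N_0}\min\Bigl\{R,\ \sqrt{r_1^2+\rho_1^2},\ \sqrt{r_2^2+\rho_2^2}\Bigr\}\ ,\qquad i=1,2,3\ .
\label{eq:req}
\end{equation}
This is the smooth counterpart of nested moving boxes, with at least $N_0$ cells per $e$-fold of distance between the cores and $R$.

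\begin{theorem}
\label{thm:cost}
The map~\eqref{eq:track} is admissible for all smooth trajectories, including merging ones. With $h=R/N_0$, it satisfies Eq.~\eqref{eq:req}. A fixed computational cube with
\begin{equation}
N_{\rm track}=\left\lceil2N_0\left(\frac LR+\ln\frac R{\rho_1}+\ln\frac R{\rho_2}\right)\right\rceil
\label{eq:upper}
\end{equation}
cells per axis covers the ball $|x|\le L$ at all times.

Conversely, suppose that $L-|c_1|\ge R$. Any diffeomorphic image of a coordinate box that covers this ball and satisfies Eq.~\eqref{eq:req} has at least
\begin{equation}
N_{\min}=2N_0\left(\frac{L-|c_1|}R+\ln\frac{2R}{\rho_1}-1\right)
\label{eq:lower}
\end{equation}
cells along every axis.
\end{theorem}

\begin{proof}
We have
\begin{equation}
f_b'(r)=\frac R{\sqrt{r^2+\rho_b^2}}-\frac R{\sqrt{r^2+R^2}}\ ,
\end{equation}
which is nonnegative and nonincreasing. Hence $f_b'\le f_b/r\le R/\rho_b-1$ and $f_b\le f_b(\infty)=R\ln(R/\rho_b)$. Since $f_b(r)/r$ is an analytic function of $r^2$, the map is smooth at the punctures. Its Jacobian
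\begin{equation}
J=\frac{\pd\hat x}{\pd x}=1+J_1+J_2\ ,\qquad J_b=f_b'\,n_bn_b^T+\frac{f_b}{r_b}\bigl(1-n_bn_b^T\bigr)\ ,
\end{equation}
is symmetric and bounded with all derivatives. Its eigenvalues are at least
\begin{equation}
1+f_1'+f_2'\ge\max\Bigl\{1,\ \frac R{\sqrt{r_1^2+\rho_1^2}},\ \frac R{\sqrt{r_2^2+\rho_2^2}}\Bigr\}\ .
\label{eq:eig}
\end{equation}

Integrating $J\ge1$ along line segments gives $|\hat x(x)-\hat x(x')|\ge|x-x'|$. The map is thus injective, with open and closed image, so it is a diffeomorphism of $\mathbb R^3$. The grid velocity $V=J_1\,dc_1/dt+J_2\,dc_2/dt$ is bounded with all derivatives, which proves admissibility. Equation~\eqref{eq:eig} gives Eq.~\eqref{eq:req}, and $|\hat x|\le|x|+f_1(\infty)+f_2(\infty)$ gives Eq.~\eqref{eq:upper}.

For the converse, follow any coordinate line from puncture 1 to a face of the box. Along it, $r_1$ takes every value from $0$ to $L-|c_1|$. By Eq.~\eqref{eq:req}, the number of cells crossed is at least
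\begin{equation}
N_0\int_0^R\frac{dr}{\sqrt{r^2+\rho_1^2}}+N_0\int_R^{L-|c_1|}\frac{dr}R\ge\frac{N_{\min}}2\ .
\end{equation}
The same holds in the opposite direction.
\end{proof}

Let the mass ratio $q=m_2/m_1$ grow at fixed total mass $M$, $L$, $R$ and $N_0$. Then $N_{\rm track}$ and $N_{\min}$ both equal $2N_0\ln q+O(1)$, so the total number of points is asymptotically optimal. The bounds in the proof also show that the spacing is never below $\rho_1/(2N_0)$, and that $|V|\le(2R/\rho_1)\max_b|dc_b/dt|$. The fastest cell-crossing time is therefore proportional to the finest required spacing, as on a static grid.

Table~\ref{tab:cost} evaluates the bounds for $L=400M$, separation $8M$, $R=192M$, $N_0=48$ and $\rho_b=3m_b/2$. The required spacing is $m_b/32$ at each puncture and $4M$ far away. At $q=1$ these two values match the medium grid of Ref.~\cite{JE}, although the spacing in between differs. On a static origin-centered fisheye grid, the spacing along the $x$ axis does not decrease outward. Resolving the lighter hole at $x=8Mq/(1+q)$ then takes at least $512\,q$ cells per axis. At $q=100$, the tracking grid has fewer points than a spherical fisheye grid by a factor of more than $3\times10^4$.

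\begin{table}[h]
\caption{Cells per axis, evaluated from Eqs.~\eqref{eq:upper} and \eqref{eq:lower}. The static entry for $q=1$ is the medium grid of Ref.~\cite{JE}.}
\label{tab:cost}
\begin{ruledtabular}
\begin{tabular}{cccc}
$q$ & Static spherical fisheye & Tracking map & Any single block\\
\hline
1 & 1392 & 1265 & $>700$\\
10 & $\ge5120$ & 1371 & $>862$\\
100 & $\ge51200$ & 1576 & $>1075$\\
\end{tabular}
\end{ruledtabular}
\end{table}

\section{Conclusions}
\label{sec:concl}

We have extended the non-orthogonal reference metric approach of Ref.~\cite{JE} to moving grids and proved that, in the weak field, smooth derefinement with Kreiss--Oliger dissipation does not reflect sharp pulses. Away from the exact fronts, the only trace of the grid is a smooth error of design order, however poorly the pulse is resolved. The puncture-tracking maps fall under this theorem. They reduce the growth of the grid with mass ratio from $q^3$ to $\ln^3q$, which no nonsingular single block meeting the same resolution requirement can improve.

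Theorem~\ref{thm:main} concerns the equations linearized about flat space, without an outer boundary. It does not establish convergence of a nonlinear puncture evolution. Its constants depend on the map and the final time, and we have not shown that $\lambda_0$ reaches the Courant factors used in practice. Theorem~\ref{thm:cost} counts grid points and does not predict run times, since a moving reference metric must be reevaluated during the evolution. Measuring that overhead in BBH simulations is the natural next step.

\appendix
\section{Stability estimate}

We prove Lemma~\ref{lem:stab} in five steps.

\emph{Stencils.} For $h=1$, let $is(k)$ and $-\Omega(k)$ be the symbols of $D_i^0$ and $D_{ii}$. The derivative $s'$ is a polynomial of degree $p/2$ in $\sin^2(k/2)$. It equals $1+O(k^p)$ and has zero mean, so $s'=1-b\sin^p(k/2)$ with $b>0$. Thus $s$ is concave on $[0,\pi]$ and positive in the interior.

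Uniqueness of the centered stencil gives $\Omega'=2s$. Hence $\Omega\ge c\sin^2(k/2)$ for some $c>0$, and $(\Omega-s^2)'=2s(1-s')\ge0$ on $[0,\pi]$ (compare Ref.~\cite{Chirvasa}). So $\Omega-s^2$ is a nonnegative, even trigonometric polynomial that vanishes at $k=0$. By the Fej\'er--Riesz theorem, it is the squared modulus of the symbol of a real first-order difference operator $E_i$. Therefore
\begin{equation}
-D_{ij}=(D_i^0)^*D_j^0+\delta_{ij}E_i^*E_i\qquad\text{(no sum)}\ .
\label{eq:factor}
\end{equation}

\emph{Reduction to the principal part.} First let $m$ be an even integer. Apply $\jD^{m+6}$, $\jD^{m+4}$, $\jD^{m+2}$ and $\jD^m$ to the four lines of Eq.~\eqref{eq:lin}, respectively. Let $X^j$ be the space in which $a,\beta,\varepsilon\in H^{j+1}$ and the other fields lie in $H^j$. The norm $\|\cdot\|_m$ becomes that of $X^0$.

Conjugation by an even power of $\jD$ changes an operator by one of lower order. For positive powers this is (D1). For negative powers, use $[\jD^{-2},\sA]=-\jD^{-2}[\jD^2,\sA]\jD^{-2}$. Conjugation by a power of $\langle\hat x\rangle$ also adds only lower-order terms with bounded coefficients. Thus $\sP_h$ becomes $\sP^{\rm pr}+\sQ$, plus an operator uniformly bounded on $X^0$. Here $\sP^{\rm pr}$ consists of $V^iD_i^0$ on every field and the three blocks
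\begin{equation}
\begin{aligned}
(a,K)&\mapsto\bigl(-2K,\ -\hat\gamma^{ij}D_{ij}a\bigr)\ ,\\
(\beta^i,B^i)&\mapsto\bigl(B^i,\ \tfrac34\hat\gamma^{jk}D_{jk}\beta^i+\tfrac14\hat\gamma^{ij}D_{jk}\beta^k\bigr)\ ,\\
(\varepsilon,\bar A)&\mapsto\bigl(-2\Pi\bar A,\ -\tfrac12\Pi\hat\gamma^{ij}D_{ij}\varepsilon\bigr)\ .
\end{aligned}
\end{equation}

The operators $\tau\sP^{\rm pr}$ and $\tau\sQ$ have norm at most $C\lambda$ on each $X^j$, and they change by $O(\tau)$ during one step. Consequently, on $X^0$,
\begin{equation}
\sR_n=\mathcal R\bigl(\tau\sP^{\rm pr}+\tau\sQ\bigr)\big|_{t_n}+O(\tau)\ ,\qquad\mathcal R(z)=\sum_{j=0}^4\frac{z^j}{j!}\ .
\label{eq:frozen}
\end{equation}
Only the $O(\tau)$ term depends on $m$ or on the polynomial weight.

\emph{Energy.} Contract tensor indices with $\hat\gamma_{ij}$, let $\|\cdot\|$ be the lattice $L^2$ norm, and set
\begin{equation}
\mathcal Q[F]=\langle\hat\gamma^{ij}D_i^0F,D_j^0F\rangle_h+\sum_i\langle\hat\gamma^{ii}E_iF,E_iF\rangle_h\ .
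\end{equation}
By Eq.~\eqref{eq:factor} and the lower bound on $\Omega$, we have $\mathcal Q[F]\ge c\sum_i\|D_iF\|^2$. This uses only uniform positivity of $\hat\gamma^{ij}$, so there is no restriction on skewness. Define an inner product by
\begin{equation}
\begin{aligned}
(U,U)_t={}&\mathcal Q[a]+2\|K\|^2+\tfrac34\mathcal Q[\beta]+\tfrac14\|D_k^0\beta^k\|^2+\tfrac14\sum_k\|E_k\beta^k\|^2+\|B\|^2\\
&+\mathcal Q[\varepsilon]+4\|\bar A\|^2+\|w\|^2+\|\bar\Lambda\|^2+\|a\|^2+\|\beta\|^2+\|\varepsilon\|^2\ .
\end{aligned}
\end{equation}
It is uniformly equivalent to that of $X^0$, and it changes by a factor $1+O(\tau)$ in one step.

Summation by parts with Eq.~\eqref{eq:factor} cancels the highest-order terms of each block. The operator $V^iD_i^0$ is skew up to a bounded term. For $\sQ$, move $\nu$ differences to the other side of the inner product. This produces a negative leading term and commutators bounded by $Ch^{p+1}\|U\|_{X^\nu}\|U\|_{X^{\nu-1}}$. Young's inequality absorbs them, since $h^{p+1}\|U\|^2_{X^{\nu-1}}\le C\|U\|^2_{X^0}$. We obtain
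\begin{equation}
|(U,\sP^{\rm pr}U)_t|\le C(U,U)_t\ ,\qquad
(U,\sQ U)_t\le-c\,h^{p+1}\|U\|_{X^\nu}^2+C(U,U)_t\ .
\label{eq:semi}
\end{equation}

\emph{One RK4 step.} By Eq.~\eqref{eq:semi}, $\sP^{\rm pr}$ is the sum of a skew operator and a bounded one. Since $|\mathcal R(iz)|\le1$ for real $|z|\le2\sqrt2$, the operator $\mathcal R(\tau\sP^{\rm pr})$ has energy norm at most $1+C\tau$ when $\lambda$ is small.

Now expand the energy of $\mathcal R(\tau\sP^{\rm pr}+\tau\sQ)U$ in monomials. The terms without $\sQ$ sum to the energy of $\mathcal R(\tau\sP^{\rm pr})U$. The terms consisting of a single $\sQ$ give $2\tau(U,\sQ U)_t$. Every remaining term contains one factor $\tau\sQ$, which maps $X^\nu$ to $X^{-\nu}$ with norm at most $C\tau h^{p+1}$. It also contains at least one further factor, of norm at most $C\lambda$ on $X^{\pm\nu}$. These terms are therefore bounded by $C\lambda\tau h^{p+1}\|U\|_{X^\nu}^2$. For $\lambda\le\lambda_0$, they are absorbed by the negative term in Eq.~\eqref{eq:semi}. The choice of $\lambda_0$ does not depend on $m$ or on the weight.

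\emph{Summation.} Combining this with Eq.~\eqref{eq:frozen} and $U^{n+1}=\sR_nU^n+\tau(\sL_hU)^n$ gives
\begin{equation}
(U^{n+1},U^{n+1})_{t_{n+1}}+c\,\tau h^{p+1}\|U^n\|_{X^\nu}^2\le(1+C\tau)(U^n,U^n)_{t_n}+C\tau\|(\sL_hU)^n\|_{X^0}^2\ .
\end{equation}
Gr\"onwall's inequality yields Eq.~\eqref{eq:stab} for even $m$. All the norms involved are weighted $L^2$ norms in Fourier space, so interpolation extends the estimate to every real $m$. \hfill$\square$

\end{document}
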